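\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RCD}{\mathrm{RCD}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\dist}{\mathsf d}
\newcommand{\meas}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\di}{\,\mathrm d}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Test}{\mathrm{Test}_c}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ks}{\mathsf{KS}^{1,2}}
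\newcommand{\eps}{\varepsilon}
\newcommand{\sA}{\mathsf A}
\newcommand{\sS}{\mathsf S}
\newcommand{\sK}{\mathsf K}
\newcommand{\sD}{\mathsf D}

\title{Sharp Lipschitz regularity for minimizers with rough potentials
from $\RCD(K,N)$ spaces to $\CAT(0)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal interior modulus of continuity of maps from a
finite-dimensional $\RCD(K,N)$ space to a complete $\CAT(0)$ space that
minimize the Korevaar--Schoen energy plus $\int W(u)$, where $W$ is any
bounded Borel function. If $W$ has modulus $\omega$, the mean energy on
balls of radius $r$ grows at most like $\int_r^1\omega(s)\di s/s$. Minimizers
are therefore locally Lipschitz when $W$ is Dini continuous, whereas
comparison with harmonic replacements requires $\sqrt\omega$ to be Dini.
The growth rate is attained for every $\omega$, so the Dini condition is the
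exact threshold. The proof starts the harmonic map heat flow at the minimizer
and shows that the second divergence of a stress tensor is conserved up to
a quadratic error.
\end{abstract}

\noindent\textbf{Keywords.} Harmonic maps; non-differentiable functionals;
Dini condition; inner variations; $\RCD$ spaces; $\CAT(0)$ targets.

\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.}
58E20, 49N60, 53C23, 35R35.

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}

Eells and Sampson \cite{ES} showed that nonpositive curvature of the target
controls the energy density of a harmonic map. The theory was carried to
singular targets by Gromov--Schoen \cite{GS}, Korevaar--Schoen \cite{KS} and
Jost \cite{Jost}. For singular sources, local Lipschitz continuity was
conjectured by Lin \cite{Lin} and proved by Zhang--Zhu \cite{ZZ} on Alexandrov
spaces. Gigli \cite{Gigli} and Mondino--Semola \cite{MS} proved it on
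$\RCD(K,N)$ spaces. For Mayer's heat flow \cite{Mayer}, Lipschitz regularity
was obtained in \cite{LSSW,ZZflow} on smooth sources and by Han--Zhang--Zhu
\cite{HZZ} on $\RCD(K,N)$ sources.

Models of phase transitions and free boundaries add a potential to the energy:
\begin{equation}\label{eq:I}
 I(u)=\int\Bigl(\tfrac12|\mathrm du|_{\mathrm{HS}}^2+W(u)\Bigr)\di\meas .
\end{equation}
Often $W$ is not differentiable, or not even continuous, and no
Euler--Lagrange equation is available. With such models as one motivation,
Han and Wang \cite{HW} proved a Lipschitz criterion for arbitrary Sobolev maps
from $\RCD(K,N)$ spaces to $\CAT(0)$ spaces. Let $\delta_u(B)^2$ be the mean
energy saved by replacing $u$ with a harmonic map in the ball $B$. Their
criterion asks that $\sum_j\delta_u(B_{2^{-j}}(x))$ be locally bounded.

If $u$ minimizes \eqref{eq:I} and $W$ has modulus of continuity $\omega$, then
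$\delta_u(B_r)^2\lesssim\omega(r)$. The criterion thus applies when
\begin{equation}\label{eq:half}
 \int_0^1\sqrt{\omega(s)}\,\frac{\mathrm ds}s<\infty .
\end{equation}
This square root is familiar from the Euclidean theory of non-differentiable
functionals, which goes back to Giaquinta--Giusti \cite{GG}; see the
$\frac12$-Dini condition of Baroni--Kuusi--Mingione \cite{BKM}. Lipschitz
bounds are also known for particular discontinuous potentials of Bernoulli
type, in Euclidean space \cite{AC,ACF,DHN} and, in the one-phase case, on
$\RCD$ spaces \cite{CZZ,LinS}. Those results rely on the special form of $W$.

This leaves a basic question: \emph{how rough may a general potential be if
all minimizers of \eqref{eq:I} are to be Lipschitz, and what is their
regularity beyond that point?} We answer both parts, for all $\RCD(K,N)$
sources and all complete $\CAT(0)$ targets.

\subsection{Main result}

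Throughout, $(X,\dist,\meas)$ is an $\RCD(K,N)$ space with $1<N<\infty$ and
$\supp\meas=X$, and $(Y,\dist_Y)$ is a complete $\CAT(0)$ space. We put
$\kappa:=\max\{-K,0\}$ and fix a ball
\[
 D=B_R(o)\qquad\text{with}\qquad X\setminus B_{16R}(o)\ne\varnothing .
\]
Sobolev maps are those of \cite{GT}, normalized as in \cite{HW}:
\[
 e[u]:=|\mathrm du|_{\mathrm{HS}}^2,\qquad
 E(u;U):=\frac12\int_Ue[u]\di\meas .
\]
The class $\ks_u(U,Y)$ consists of the maps $w\in\ks(U,Y)$ with
$\dist_Y(u,w)\in W^{1,2}_0(U)$.

\begin{definition}
Let $M>0$. A \emph{modulus} is a nondecreasing concave function
$\omega:[0,\infty)\to[0,M]$ with $\omega(0)=0$; it may jump at $0$.
A \emph{potential with modulus $\omega$} is a Borel function $W:Y\to[0,M]$
such that $|W(p)-W(q)|\le\omega(\dist_Y(p,q))$. A map $u\in\ks(D,Y)$ is a
\emph{minimizer} if it minimizes $I(w)=E(w;D)+\int_DW(w)\di\meas$ in
$\ks_u(D,Y)$.
\end{definition}

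Every Borel function $W:Y\to[0,M]$ has the modulus $M\mathbf1_{(0,\infty)}$.

\begin{theorem}\label{thm:main}
Let $u$ be a minimizer for a potential with modulus $\omega$, and set
\[
 \Psi(r):=\fint_De[u]\di\meas+M+\int_r^R\omega(\sqrt M\,s)\frac{\mathrm ds}s .
\]
There is $C=C(N,\kappa R^2)$ such that
\begin{equation}\label{eq:main}
 \fint_{B_r(x)}e[u]\di\meas\le C\,\Psi(r)
 \qquad\text{for }x\in B_{R/2}(o),\ 0<r\le R/2 .
\end{equation}
Moreover, $u$ has a representative satisfying
\begin{equation}\label{eq:modulus}
 \dist_Y(u(x),u(y))\le C\,\dist(x,y)\,\Psi(\dist(x,y))^{1/2}
 \qquad\text{for distinct }x,y\in B_{R/8}(o).
\end{equation}
In particular, $u$ is locally Lipschitz in $D$ if
\begin{equation}\label{eq:dini}
 \int_0^1\omega(s)\frac{\mathrm ds}s<\infty .
\end{equation}
\end{theorem}

The source may be collapsed and the target need not be locally compact. For
$\omega(s)\sim|\log s|^{-\alpha}$, condition \eqref{eq:half} requires
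$\alpha>2$, while \eqref{eq:dini} requires $\alpha>1$. If $W$ is only bounded,
\eqref{eq:modulus} gives the modulus $r\sqrt{\log(1/r)}$. We have not found the
criterion \eqref{eq:dini} in the literature, even for vector-valued minimizers
on Euclidean domains.

The estimate is optimal for each modulus.

\begin{theorem}\label{thm:sharp}
Let $\omega$ be a modulus with $M=\omega(1)=1$. There are a lower
semicontinuous potential $W:\R^4\to[0,1]$ with modulus $\omega$ and a
continuous minimizer $u:B_1\subset\R^3\to\R^4$ such that, with an absolute
constant $c>0$,
\[
 |u(x)-u(0)|^2\ge c\,|x|^2\Bigl(1+\int_{|x|}^1\omega(s)\frac{\mathrm ds}s\Bigr).
\]
\end{theorem}

The normalization is harmless: for $\lambda\le1$, the map $\lambda u$ is a
minimizer for $\lambda^2W(\cdot/\lambda)$, which has modulus $\lambda\omega$.
Hence \emph{a modulus forces local Lipschitz continuity of minimizers if and
only if it satisfies \eqref{eq:dini}}. It also follows that the Lipschitz
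theorems for Bernoulli problems quoted above, which Theorem~\ref{thm:main}
does not contain, cannot extend to all bounded potentials.

\subsection{Strategy of the proof}

Besides having small energy gaps, a minimizer is stationary under deformations
of the source. We use this through the stress-energy identity \cite{BE} and
Modica's function \cite{Modica}
\[
 Q:=\tfrac12e[u]-W(u).
\]
Suppose for the moment that everything is smooth, $K=0$ and $Y=\R^m$. Let $u_t$
be the heat flow starting from $u$, and put $e=e[u_t]$, $v=|\partial_tu|$ and
$\theta=\langle\partial_tu,\mathrm du\rangle$. The Bochner density
$\mu=\frac12(\Delta-\partial_t)e=\Gamma_2(u_t)$ is nonnegative, and
\[
 \nu_t:=\tfrac12\Delta e-\dv\theta=\mu-v^2 .
\]
Stationarity says that $\theta_0=\mathrm d(W\circ u)$, so $\nu_0=\Delta Q$.
The central observation is the identity
\[
 \frac{\mathrm d}{\mathrm dt}\int\varphi\,\nu_t
 =2\int\langle\partial_tu,\Gamma_2(u_t,\varphi)\rangle-2\int v^2\Delta\varphi .
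\]
Its first term is at most $2\int v\sqrt{\mu\,\Gamma_2(\varphi)}$, and the factor
$\mu$ can be absorbed by the positive part of $\nu_t$. What remains is
quadratic in $v$, and $\iint v^2$ is controlled by energy gaps. Thus $Q$ is
subharmonic at scale $r$ up to an error $\delta_u(B_r)^2$, and summation over
scales gives \eqref{eq:main}.

Two obstacles arise in the singular setting. First, the identity involves
second derivatives of $u$, and flows of gradient vector fields on $X$ need not
be Lipschitz. Theorem~\ref{thm:flow} is a substitute involving only $e$,
$\theta$ and $v$. We prove it in Section~\ref{sec:flow} by applying the heat
kernel to $\dist_Y(u(x),u(y))^2$. Second, $\Gamma_2(\varphi)$ is only a finite
measure, and it may concentrate where $v$ is large. In
Proposition~\ref{prop:scale} we show by a self-improving argument that $\mu$
gives little mass to the region where this happens.

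\section{Preliminaries}

After rescaling we assume $R=1$ and $\meas(D)=1$. Outside
Section~\ref{sec:flow}, constants depend only on $N$ and $\kappa$. Integrals
without an indicated measure are taken with respect to $\meas$, and $\lambda B$
is the ball concentric with $B$ with $\lambda$ times its radius.

\subsection{Geometric analysis on RCD spaces}

For $s\le r\le4$ we have $\meas(B_s(x))\ge c(s/r)^N\meas(B_r(x))$. Let $P_s$ be
the heat semigroup and $p_s$ its kernel. By \cite{JLZ}, for $s\le1$,
\begin{equation}\label{eq:gauss}
 p_s+\sqrt s\,|\nabla p_s|+s|\partial_sp_s|
 \le\frac{C}{\meas(B_{\sqrt s}(x))}\exp\Bigl(-\frac{\dist(x,y)^2}{Cs}\Bigr),
\end{equation}
and $p_s(x,y)\ge c/\meas(B_{\sqrt s}(x))$ when $\dist(x,y)\le2\sqrt s$.

Let $\Test(U)$ be the algebra of Lipschitz functions $\varphi$ with compact
support in $U$ and $\Delta\varphi\in L^\infty\cap W^{1,2}$. Every ball $B$ of
radius $r\le1$ has a \emph{cutoff} $\chi\in\Test(2B)$, with $0\le\chi\le1$,
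$\chi=1$ on $B$, and $r|\nabla\chi|+r^2|\Delta\chi|\le C$
\cite[Lemma~3.1]{MN}. For $\varphi\in\Test(X)$ we have $\Hess\varphi\in L^2$
\cite{GigliMem}. The field $\nabla\varphi$ has a regular Lagrangian flow
$(\Phi_h)_{h\in\R}$ \cite{AT}. It has bounded speed and bounded compression,
fixes the points outside $\supp\varphi$, and $f\circ\Phi_h$ solves the transport
equation weakly for bounded Borel $f$.

Let $n$ be the essential dimension of $X$. A measurable orthonormal frame
identifies almost every tangent space with $\R^n$. The heat flow on $1$-forms
commutes with $\mathrm d$ and has a kernel dominated by $\exp(\kappa s)p_s$
\cite{Braun}. Thus there are matrices $H=H_s(x,y)$ of operator norm at most $1$
such that, for almost every $x$, all $\xi\in\R^n$ and all bounded Lipschitz $f$,
\begin{equation}\label{eq:H}
 \int\mathrm d_xp_s(x,y)(\xi)\,f(y)\di\meas(y)
 =\exp(\kappa s)\int p_s(x,y)\,\mathrm d_yf(H\xi)\di\meas(y).
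\end{equation}

Up to a null set, $X$ is a countable union of Borel sets $A$, each with a
Lipschitz map $\mathbf x:X\to\R^n$ that is bi-Lipschitz on $A$, sends
$\meas|_A$ to an absolutely continuous measure, and has invertible differential
on $A$ \cite{MN,GP,GT}. For $x\in A$ write
\[
 y-x:=(\mathrm d_x\mathbf x)^{-1}\bigl(\mathbf x(y)-\mathbf x(x)\bigr)\in\R^n .
\]
By Rademacher's theorem and doubling, a Lipschitz function satisfies
$f(y)-f(x)=\mathrm d_xf(y-x)+o(\dist(x,y))$ at almost every $x$. At such a point
$y$ can approach $x$ from every direction. We use the same notation on
$X\times\R$.

\subsection{Sobolev maps and barycenters}

We denote geodesics of $Y$ by $[p,q]_\lambda$, $0\le\lambda\le1$. By
Reshetnyak's four-point inequality \cite{KS},
\begin{equation}\label{eq:four}
 \tfrac12\dist_Y(\cdot,q)^2-\tfrac12\dist_Y(\cdot,q')^2
 \quad\text{is $\dist_Y(q,q')$-Lipschitz.}
\end{equation}
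A boundedly supported probability measure $\alpha$ on $Y$ has a barycenter
$\bar\alpha$, and
\begin{equation}\label{eq:var}
 \int\dist_Y(q,\cdot)^2\di\alpha\ge\int\dist_Y(\bar\alpha,\cdot)^2\di\alpha
 +\dist_Y(q,\bar\alpha)^2\qquad(q\in Y).
\end{equation}
The barycenter map is $1$-Lipschitz for the Wasserstein distance $W_1$
\cite{SturmBar}.

Let $u:X\times\R\to Y$ be Lipschitz. By Kirchheim's theorem \cite{Kirchheim}
and doubling, at almost every $z$ there is a seminorm $|\cdot|_g$ on
$\R^n\times\R$ with
\begin{equation}\label{eq:md}
 \dist_Y(u(z'),u(z''))=|(z'-z)-(z''-z)|_g+o\bigl(\dist(z,z')+\dist(z,z'')\bigr).
\end{equation}
As $Y$ is $\CAT(0)$, this seminorm comes from a quadratic form $g$, and
$e[u_t]=\tr(g|_{\R^n})$ \cite{GT}. We write
\[
 e=e_t:=e[u_t],\qquad\theta:=g(\partial_t,\cdot)|_{\R^n},\qquad
 v:=|\partial_t|_g .
\]

The energy is lower semicontinuous in $L^2$ on every open set \cite{GT}. On a
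ball of radius $r\le1$, the Poincar\'e inequality \cite{HKST} reads
$\inf_q\fint_B\dist_Y(w,q)^2\le Cr^2\fint_Be[w]$.

For a ball $B\subset D$ of radius $r\le1$, let $h_B$ be the energy minimizer in
$\ks_w(B,Y)$ and put
$\delta_w(B)^2:=(E(w;B)-E(h_B;B))/\meas(B)$. We use three estimates:
\begin{equation}\label{eq:HW}
\begin{gathered}
 \fint_B\dist_Y(w,h_B)^2\le Cr^2\delta_w(B)^2,\qquad
 \fint_B\bigl(\sqrt{e[w]}-\sqrt{e[h_B]}\bigr)^2\le4\delta_w(B)^2,\\
 \operatorname*{ess\,sup}_{\frac12B}e[h_B]\le C\fint_Be[h_B].
\end{gathered}
\end{equation}
The first two are \cite[Propositions~3.4 and~3.1]{HW}. The third follows from
\cite{Gigli,MS} and the Poincar\'e inequality. Finally, suppose that
\begin{equation}\label{eq:tension}
 E(w;U)\le E(w';U)+L\int_U\dist_Y(w,w')\qquad\text{for all }w'\in\ks_w(U,Y).
\end{equation}
Then $\delta_w(B)\le CLr$. By \cite[Theorem~1.2]{HW}, $w$ is locally Lipschitz
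in $U$, with bounds that depend on $w$ only through $L$ and $E(w;U)$.

\section{Proof of Theorem~\ref{thm:main}}

We first prove \eqref{eq:main} for Lipschitz potentials, with constants
independent of $\Lip W$. To approximate general potentials we need a slightly
larger class of maps. For $\eta\ge0$, call $u$ an \emph{$\eta$-minimizer} if
\[
 I(u)\le I(w)+\eta\int_D\dist_Y(u,w)\qquad\text{for all }w\in\ks_u(D,Y).
\]
For such a map set
\[
 \Lambda:=E(u;D)+M+\eta^2,\qquad a(r)^2:=\omega(\sqrt M\,r)+\Lambda\sqrt r .
\]
The function $a$ is nondecreasing, and $a(\lambda r)^2\le\lambda a(r)^2$ for
$\lambda\ge1$.

\subsection{Harmonic replacement comparison}

\begin{lemma}\label{lem:gap}
Let $u$ be an $\eta$-minimizer. Then $\delta_u(B_r(y))\le Ca(r)$ whenever
$B_r(y)\subset D$ and $r\le1$. If $B_{r'}(y)\subset D$ and $r\le r'\le1$, then
\begin{equation}\label{eq:morrey}
 \fint_{B_r(y)}e[u]\le C(r')\,\frac\Lambda r .
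\end{equation}
\end{lemma}

\begin{proof}
Write $\delta=\delta_u(B_r(y))$. Comparison with the harmonic replacement,
Jensen's inequality and \eqref{eq:HW} give
\[
 \delta^2\le\omega(Cr\delta)+C\eta r\delta
 \le\Bigl(1+\frac{C\delta}{\sqrt M}\Bigr)\omega(\sqrt M\,r)+C\eta r\delta
 \le a(r)^2+Ca(r)\delta ,
\]
where we used concavity and $\omega\le M$. This proves the first claim. By
\eqref{eq:HW} again, for $\lambda\le\frac12$,
\[
 \fint_{B_{\lambda r}(y)}e[u]\le C_1\fint_{B_r(y)}e[u]+C\lambda^{-N}\Lambda .
\]
Fix $\lambda$ with $C_1\lambda\le\frac12$ and iterate.
\end{proof}

\subsection{The heat flow starting from a minimizer}

Until the end of the proof of Proposition~\ref{prop:apriori}, $W$ is Lipschitz
and $u$ is an $\eta$-minimizer. Then $u$ satisfies \eqref{eq:tension} with
$L=\Lip W+\eta$, so it is bounded and Lipschitz on $U:=B_{3/4}(o)$. Let
$(u_t)_{t\ge0}$ be the gradient flow of $E=E(\cdot;U)$ in $\ks_u(U,Y)$ with
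$u_0=u$ \cite{Mayer,GN,HZZ}. The function $E(u_t)$ is continuous and
nonincreasing, $\int_0^\infty\!\int_Uv^2\di t\le E(u)$, and for almost every $t$,
\begin{equation}\label{eq:EVI}
 E(w)-E(u_t)\ge\int_U\partial_t\tfrac12\dist_Y(u_t,w)^2
 \qquad\text{for all }w\in\ks_u(U,Y).
\end{equation}
Let $\bar v(z)$ be the limit, as $r\downarrow0$, of the essential supremum of
$v$ on the space-time ball of radius $r$ about $z$. It is upper semicontinuous.

\begin{lemma}\label{lem:flow}
The flow is Lipschitz on $U'\times[0,\infty)$ for every $U'\Subset U$. For each
$q\in Y$,
\begin{equation}\label{eq:fixed}
 (\Delta-\partial_t)\tfrac12\dist_Y(u_t,q)^2\ge e
\end{equation}
weakly in $U\times(0,\infty)$. If $t\le1$ and $B=B_{\sqrt t/2}(y)\Subset U$, then
\begin{equation}\label{eq:mean}
 \bar v(y,t)^2\le\frac Ct\int_{t/2}^{2t}\fint_Bv^2\di t' .
\end{equation}
\end{lemma}

\begin{proof}
By the first variation formula, \eqref{eq:EVI} gives, for admissible
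interpolations,
\begin{equation}\label{eq:EVI2}
 E([u_t,w]_\psi)-E(u_t)\ge\int\psi\,\partial_t\tfrac12\dist_Y(u_t,w)^2 .
\end{equation}
Let $d=\dist_Y(u_t,w)$, $b>0$ and $\psi=\frac12(1-b/d)_+$. The pair
$([u_t,w]_\psi,[w,u_t]_\psi)$ is the projection of $(u_t,w)$ onto the convex set
$\{\dist_Y\le b\}\subset Y\times Y$, so its energy is at most $E(u_t)+E(w)$.

Take $w=u$ and $b=Lt$. Then \eqref{eq:EVI2} and \eqref{eq:tension} give
$\int(d-Lt)_+(\partial_td-L)\le0$, whence $\dist_Y(u_t,u)\le Lt$. Next take
$w=u_{t+h}$ and $b=Lh$, and use \eqref{eq:EVI2} for both maps. This shows that
$\int(d-Lh)_+^2$ is nonincreasing, so $\dist_Y(u_t,u_{t+h})\le Lh$. By
\eqref{eq:EVI}, the maps $u_t$ satisfy \eqref{eq:tension}. They are therefore
locally Lipschitz, uniformly in $t$.

The other two assertions are standard; see \cite[Sections~3--5]{HZZ}. Indeed,
for Lipschitz $\psi\ge0$ with compact support, the comparison inequalities of
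\cite{KS} give, up to $O(\eps^2)$,
\begin{align*}
 e\bigl[[w,q]_{\eps\psi}\bigr]
 &\le(1-2\eps\psi)e[w]-\eps\nabla\psi\cdot\nabla\dist_Y(w,q)^2,\\
 e\bigl[[w,w']_{\eps\psi}\bigr]+e\bigl[[w',w]_{\eps\psi}\bigr]
 &\le e[w]+e[w']-\eps\nabla\psi\cdot\nabla\dist_Y(w,w')^2 .
\end{align*}
With \eqref{eq:EVI2}, the first line gives \eqref{eq:fixed}, and the second
shows that $\dist_Y(u_t,u_{t+h})^2$ is a subsolution of the heat equation.
Apply the mean value inequality \cite[Theorem~2.1]{SturmII}, divide by $h^2$,
and let $h\downarrow0$ to obtain \eqref{eq:mean}.
\end{proof}

For $\varphi\in\Test(U)$ define
\[
 \nu_t(\varphi):=\int\Bigl(\tfrac12e_t\Delta\varphi+\theta_t(\nabla\varphi)\Bigr),
\]
and recall that $Q=\frac12e[u]-W(u)$. All the second-order information we need
is in the next theorem, whose proof occupies Section~\ref{sec:flow}.

\begin{theorem}\label{thm:flow}
The flow has the following properties.

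\smallskip\noindent\textup{(i) Energy identity.}
For Lipschitz $\psi$ with compact support in $U\times[0,\infty)$,
\begin{equation}\label{eq:energy}
 \int_0^\infty\!\!\int\Bigl(\tfrac12e\,\partial_t\psi-\theta(\nabla\psi)-v^2\psi\Bigr)\di t
 +\frac12\int e_0\,\psi(\cdot,0)=0 .
\end{equation}

\noindent\textup{(ii) Bochner measure.}
There is a nonnegative Radon measure $\mu$ on $U\times[0,\infty)$ such that, for
$\varphi\in\Test(U)$ and $0\le t_1\le t_2$,
\begin{equation}\label{eq:mu}
 \int_{U\times[t_1,t_2]}\varphi\di\mu
 =\int_{t_1}^{t_2}\Bigl(\nu_t(\varphi)+\int\varphi\,(v^2+\kappa e)\Bigr)\di t .
\end{equation}

\noindent\textup{(iii) Almost conservation.}
Let $\varphi\in\Test(U)$. There are a number $\nu_*$, a nonnegative measure
$\sigma$ on $\supp\varphi$ of mass at most
$\int\bigl((\Delta\varphi)^2+\kappa|\nabla\varphi|^2\bigr)$, and a nonnegative
measure $\varpi$ on $\supp\varphi\times[0,\infty)$ such that, for almost every
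$T>0$ and all bounded Borel sets $A$,
\begin{gather}
 \Bigl|\nu_*-\int Q\,\Delta\varphi\Bigr|\le\eta\int|\nabla\varphi|\sqrt{e_0},
 \label{eq:initial}\\
 |\nu_T(\varphi)-\nu_*|\le2\varpi(X\times[0,T])
 +2\int_0^T\!\!\int\bigl(|\Delta\varphi|v^2+\kappa|\nabla\varphi|v\sqrt e\bigr)\di t,
 \label{eq:conserve}\\
 \varpi(A)^2\le\mu(A)\int_A\bar v^2\di\sigma\di t .\label{eq:CS}
\end{gather}
\end{theorem}

For a ball $B$ of radius $r$ put $\widehat B:=B\times(0,r^2)$. The energy
identity converts energy gaps into a Carleson estimate for the speed.

\begin{lemma}\label{lem:carleson}
If $B=B_r(y)$ with $y\in B_{2/3}(o)$ and $r\le\frac1{100}$, then
\[
 \int_{\widehat B}(v^2+\kappa e)\di\meas\di t\le Ca(r)^2\meas(B).
\]
\end{lemma}

\begin{proof}
For $0<\lambda\le\frac1{20}$ let $B_\lambda=B_\lambda(y)$ and
\[
 \tau_\lambda:=r\,(\lambda-\dist(\cdot,y))_+,\qquad
 \mathcal N(\lambda):=\int_{\{0<t<\tau_\lambda\}}v^2\di\meas\di t .
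\]
Then $\mathcal N'(\lambda)=r\int_{B_\lambda}v^2(\cdot,\tau_\lambda)$. Testing
\eqref{eq:energy} with functions of $\dist(\cdot,y)+t/r$ gives, for almost
every $\lambda$,
\[
 \int_{B_\lambda}\bigl(e+2\theta(\nabla\tau_\lambda)\bigr)(\cdot,\tau_\lambda)
 =\int_{B_\lambda}e_0-2\mathcal N(\lambda).
\]
The map $x\mapsto u(x,\tau_\lambda(x))$ belongs to $\ks_u(B_\lambda,Y)$. For
almost every $\lambda$ its energy density is
$e+2\theta(\nabla\tau_\lambda)+v^2|\nabla\tau_\lambda|^2$, by \eqref{eq:md}.
Its energy is at least that of the harmonic replacement, so
\[
 2\mathcal N(\lambda)-r\mathcal N'(\lambda)
 \le2\delta_u(B_\lambda)^2\meas(B_\lambda)
 \le C(\lambda/r)^{N+1}a(r)^2\meas(B)\qquad(\lambda\ge r).
\]
Multiply by $r^{-1}\exp(-2\lambda/r)$ and integrate over $(3r,\frac1{20})$.
Since $\mathcal N\le\Lambda$ and $\meas(B)\ge cr^N$, we get
\[
 \int_0^{r^2}\!\!\int_{2B}v^2\di t\le\mathcal N(3r)
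 \le Ca(r)^2\meas(B)+C\Lambda\exp\bigl(-\tfrac1{10r}\bigr)\le Ca(r)^2\meas(B).
\]
Now test \eqref{eq:fixed} with a cutoff of $B$ and use
$\dist_Y(u_t,u)^2\le t\int_0^tv^2\di t'$. This yields
\[
 \int_{\widehat B}e\di\meas\di t\le C\int_{2B}\dist_Y(u,q)^2+Cr^2\mathcal N(3r).
\]
For a suitable $q$, the right side is at most $C\Lambda r\,\meas(B)$ by the
Poincar\'e inequality and \eqref{eq:morrey}.
\end{proof}

\subsection{The one-scale estimate}

Let $r_0=10^{-3}$, and let $\mathcal B$ be the family of balls $B=B_r(x)$ with
$r\le r_0$ and $\dist(x,o)+4r\le\frac23$. Put
\[
 \gamma_B^2:=\mu(\widehat{4B})/\meas(B).
\]
We call $\varphi\in\Test(2B)$ \emph{adapted} to $B$ if
$|\varphi|+r|\nabla\varphi|+r^2|\Delta\varphi|\le1$.

\begin{proposition}\label{prop:scale}
If $B\in\mathcal B$ has radius $r$ and $\varphi\ge0$ is adapted to $B$, then
\[
 r^2\int Q\,\Delta\varphi\ge\int_{X\times(0,r^2)}\varphi\di\mu
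 -Ca(r)\bigl(a(r)+\gamma_B\bigr)\meas(B).
\]
\end{proposition}

\begin{proof}
Let $\Xi(r)$ be the least constant such that
\begin{equation}\label{eq:decay}
 \mu\bigl(B'\times(0,sr'^2)\bigr)\le2s\,\mu(\widehat{4B'})+\Xi(r)^2\meas(B')
\end{equation}
for all $s\in(0,1]$ and all $B'\in\mathcal B$ of radius $r'\le r$. It is finite:
apply \eqref{eq:mu} to a cutoff of $B'$ and recall that $e$, $\theta$ and $v$ are
bounded on $B_{2/3}(o)\times[0,\infty)$. Write $a=a(r)$ and $\Xi=\Xi(r)$. We
claim that every $\varphi$ adapted to $B$ satisfies
\begin{equation}\label{eq:osc}
 r^2|\nu_t(\varphi)-\nu_*|\le Ca\,(a+\gamma_B+\Xi)\,\meas(B)
 \qquad\text{for a.e. }t<r^2 .
\end{equation}
By Lemma~\ref{lem:carleson}, only the term $\varpi$ in \eqref{eq:conserve} needs
attention. We decompose it into tents, in the manner of \cite{CMS}.

The measure $\tilde\sigma=r^4\sigma$ has mass at most $C\meas(B)$. Let
$\mathcal M$ be the uncentered maximal operator over balls of radius at most
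$r$. The open sets $O_k=\{\mathcal M\tilde\sigma>4^k\}$ satisfy
$\meas(O_k)\le C4^{-k}\meas(B)$. Put $\mathcal T_0=2B\times(0,r^2)$ and
\[
 \mathcal T_k=\{(y,t)\in\mathcal T_0:B_{\sqrt t}(y)\subset O_k\}\quad(k\ge1),
 \qquad Z_k=\mathcal T_k\setminus\mathcal T_{k+1}.
\]
The sets $Z_k$, $k\ge0$, partition $\mathcal T_0$.

\medskip\noindent\textbf{The speed on $Z_k$.}
For $(y,t)\in Z_k$ we have
$\tilde\sigma(B_{\sqrt t}(y))\le4^{k+1}\meas(B_{\sqrt t}(y))$. Hence
\eqref{eq:mean}, Fubini's theorem and doubling give
\[
 \int_{Z_k}\bar v^2\di\tilde\sigma\di t\le C4^k\int_{Z_k'}v^2\di\meas\di t,
 \qquad Z_k':=\bigcup_{(y,t)\in Z_k}B_{\sqrt t/2}(y)\times(t/2,2t).
\]
Clearly $Z_k'\subset\widehat{3B}$. If $k\ge1$ and $(y',t')\in Z_k'$, then
$\sqrt{t'}\le3\rho(y')$, where $\rho:=\min\{\dist(\cdot,X\setminus O_k),r\}$.
Vitali's lemma, applied to the balls $B_{\rho(y')}(y')$, provides disjoint balls
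$B_i\subset O_k$, centered in $3B$ and of radius at most $r$, with
$Z_k'\subset\bigcup_i\widehat{7B_i}$. Lemma~\ref{lem:carleson} now yields
\begin{equation}\label{eq:speedZ}
 \int_{Z_k}\bar v^2\di\tilde\sigma\di t\le Ca^2\meas(B)\qquad(k\ge0).
\end{equation}

\noindent\textbf{The Bochner measure of $Z_k$.}
We show that
\begin{equation}\label{eq:muZ}
 \mu(\mathcal T_k)\le C\bigl(2^{-2k/N}\gamma_B^2+2^{-k}\Xi^2\bigr)\meas(B).
\end{equation}
It suffices to treat $k\ge k_0(N,\kappa)$. The open set
$O'=\{\mathcal M\mathbf1_{O_k}>2^{-k}\}$ contains $O_k$ and has measure at most
$C2^{-k}\meas(B)$. Thus $d':=\dist(\cdot,X\setminus O')\le r/2$ on $2B$. Take a
Whitney covering of $O'\cap2B$ by balls $B_i=B_{r_i}(y_i)$, with $y_i\in O'\cap2B$
and $r_i=d'(y_i)/10$, such that the balls $4B_i$ have bounded overlap. Then
$B_i\in\mathcal B$ and $\widehat{4B_i}\subset\widehat{4B}$.

Let $(y,t)\in\mathcal T_k$ with $y\in B_i$. Then $\sqrt t\le d'(y)\le11r_i$, so
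$B_{\sqrt t}(y)\subset O_k\cap12B_i$. Since $12B_i$ meets $X\setminus O'$, we
get $\meas(B_{\sqrt t}(y))\le2^{-k}\meas(12B_i)$, and therefore
$t\le C2^{-2k/N}r_i^2$. Summing \eqref{eq:decay} over the balls $B_i$, with
$s=C2^{-2k/N}$, proves \eqref{eq:muZ}.

Apply \eqref{eq:CS} to each $Z_k$ and use \eqref{eq:speedZ} and \eqref{eq:muZ}.
The resulting series converges, and
$r^2\varpi(X\times[0,r^2])\le Ca(\gamma_B+\Xi)\meas(B)$. This proves
\eqref{eq:osc}.

\medskip\noindent\textbf{Self-improvement.}
A cutoff $\chi$ of $B$ is a bounded multiple of an adapted function. By
\eqref{eq:mu}, $\int_0^{r^2}\nu_t(\chi)\di t\le\mu(\widehat{4B})$. So
\eqref{eq:osc} and Young's inequality give, for almost every $t<r^2$,
\[
 r^2\nu_t(\chi)\le2\mu(\widehat{4B})+C(a^2+a\Xi)\meas(B).
\]
Integrate over $(0,sr^2)$ and use \eqref{eq:mu} and Lemma~\ref{lem:carleson}.
We obtain \eqref{eq:decay} for $B$, with $C(a^2+a\Xi)$ in place of $\Xi^2$.
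As $a$ and $\Xi$ are nondecreasing, the same holds for every ball of
$\mathcal B$ of radius at most $r$. Thus $\Xi^2\le C(a^2+a\Xi)$, that is,
$\Xi\le Ca$.

Finally, average \eqref{eq:osc} over $t\in(0,r^2)$ and apply \eqref{eq:mu},
Lemma~\ref{lem:carleson} and \eqref{eq:initial}. By \eqref{eq:morrey}, the error
in \eqref{eq:initial} contributes at most
$C\eta r(\Lambda/r)^{1/2}\meas(B)\le Ca^2\meas(B)$.
\end{proof}

\subsection{Proof of the growth estimate}

\begin{proposition}\label{prop:apriori}
If $W$ is Lipschitz and $u$ is an $\eta$-minimizer, then
\[
 \fint_{B_r(x)}e[u]\le C\Lambda+C\int_r^1\omega(\sqrt M\,s)\frac{\mathrm ds}s
 \qquad\text{for }x\in B_{1/2}(o),\ r\le\tfrac12 .
\]
\end{proposition}

\begin{proof}
For $j\ge-2$ let $r_j=2^{-j}r_0$, $B_j=B_{r_j}(x)$, $a_j=a(r_j)$ and
$G_j=\mu(\widehat{B_j})/\meas(B_j)$. Let $\chi_j$ be a cutoff of $B_j$. By
\eqref{eq:energy} and \eqref{eq:mu},
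\[
 \int_{X\times(0,1)}\chi_{-2}\di\mu
 =\int_0^1\!\!\int e\,\bigl(\tfrac12\Delta\chi_{-2}+\kappa\chi_{-2}\bigr)\di t
 +\frac12\int\chi_{-2}(e_0-e_1)\le C\Lambda .
\]
Hence $G_{-2}+G_{-1}\le C\Lambda$. For $j\ge0$ put
$k_j=\int_{r_{j+1}^2}^{r_j^2}p_s(x,\cdot)\di s$ and write
\[
 \chi_0k_j=\sum_{i=0}^j\varphi_{ij},\qquad\varphi_{jj}=\chi_jk_j,\qquad
 \varphi_{ij}=(\chi_i-\chi_{i+1})k_j\quad(i<j).
\]
By \eqref{eq:gauss}, $\varphi_{ij}$ is $C2^{i-j}r_i^2/\meas(B_i)$ times a
nonnegative function adapted to $B_i$. Moreover
$\varphi_{jj}\ge cr_j^2/\meas(B_j)$ on $B_j$, and $\gamma_{B_i}^2\le CG_{i-2}$.
Proposition~\ref{prop:scale} gives
\[
 \int Q\,\Delta(\chi_0k_j)\ge cG_j-C\sum_{i=0}^j2^{i-j}a_i\bigl(a_i+\sqrt{G_{i-2}}\bigr).
\]
On the other hand,
$\Delta(\chi_0k_j)=\chi_0\,(p_{r_j^2}-p_{r_{j+1}^2})(x,\cdot)+O(2^{-j})$
uniformly on $D$. Summing over $0\le j<J$, we find
\[
 \int\chi_0\,Q\,p_{r_J^2}(x,\cdot)+c\sum_{j=0}^{J-1}G_j
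 \le C\Lambda+C\sum_{i=0}^{J-1}a_i\bigl(a_i+\sqrt{G_{i-2}}\bigr).
\]
Young's inequality absorbs the terms $G_{i-2}$ with $i\ge2$. Since
$0\le W\le M$, the lower heat kernel bound gives
\[
 \fint_{B_J}e[u]\le C\Lambda+C\sum_{i=0}^{J-1}a_i^2
 \le C\Lambda+C\int_{r_J}^1\omega(\sqrt M\,s)\frac{\mathrm ds}s .
\]
The remaining radii follow by doubling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ be a minimizer for a general $W$, and fix $\eps\in(0,1)$. By Lusin's
theorem there is a compact set $Z\subset Y$ such that $W|_Z$ is continuous and
$\meas(\{u\notin Z\})\le\eps$. Put $\omega_k(s)=\min\{\omega(s),ks\}$ and
\[
 W_k(q):=\min\Bigl\{M,\ \min_{p\in Z}\bigl(W(p)+\omega_k(\dist_Y(p,q))\bigr)\Bigr\}.
\]
These are Lipschitz potentials with modulus $\omega$, and $W_k\le W$ on $Z$.
Since $Z$ is compact, they increase to the function defined by the same formula
with $\omega$ in place of $\omega_k$. That function is at least $W$.

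Let $I_k$ be the corresponding functionals, extended by $+\infty$ outside
$\ks_u(D,Y)$. They are lower semicontinuous on $L^1(D,Y)$, because the Sobolev
inequality for $\dist_Y(w,u)$ turns $L^1$ convergence with bounded energy into
$L^2$ convergence. Thus Ekeland's principle \cite{Ekeland} applies. We claim that
\begin{equation}\label{eq:inf}
 \lim_{k\to\infty}\,\inf I_k\ge I(u).
\end{equation}

Choose $1$-minimizers $w_k$ of $I_k$ with $I_k(w_k)\le\inf I_k+1/k$. By
\eqref{eq:morrey} and the Poincar\'e inequality, they are locally uniformly
bounded and locally uniformly H\"older continuous. Let $w$ be their pointwise
limit along a nonprincipal ultrafilter. It takes values in the ultrapower of
$Y$, a $\CAT(0)$ space containing $Y$ as a closed convex subset. The limits in
the next paragraph are taken along this ultrafilter.

Let $(x_i)$ be dense in $D$. The functions $\dist_Y(w_k,w_k(x_i))$ converge
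locally uniformly, and weakly in $W^{1,2}_{\mathrm{loc}}$, to
$f_i=\dist(w,w(x_i))$. By \cite{GT}, the energy of $w$ is the supremum over $m$ of
\[
 \frac n2\int_D\fint_{S^{n-1}}\max_{i\le m}\mathrm df_i(\xi)^2\di\xi ,
\]
and likewise for $w_k$. These functionals are convex, so $w$ is a Sobolev map
and $E(w)\le\lim E(w_k)$. Let $w'$ be the nearest-point projection of $w$ to $Y$.
Then $E(w')\le E(w)$ and
$\dist_Y(w',u)\le\lim\dist_Y(w_k,u)\in W_0^{1,2}(D)$, so $w'\in\ks_u(D,Y)$.
For fixed $l$ we also have $W_l(w')\le\lim W_l(w_k)$, and this limit is locally
uniform. Hence $I_l(w')\le\lim I_k(w_k)$. Letting $l\to\infty$ and using
$I(u)\le I(w')$ proves \eqref{eq:inf}.

For large $k$ we now have $I_k(u)\le I(u)+M\eps\le\inf I_k+\eta^2$, where
$\eta^2=(M+1)\eps$. Ekeland's principle provides an $\eta$-minimizer $u_\eps$ of
$I_k$ with $\int_D\dist_Y(u_\eps,u)\le\eta$ and $E(u_\eps;D)\le E(u;D)+M$.
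Apply Proposition~\ref{prop:apriori} to $u_\eps$ and let $\eps\downarrow0$. Lower
semicontinuity gives \eqref{eq:main}.

By the Poincar\'e inequality, the barycenters of $u$ over $B_r(x)$ and over a
ball of half the radius contained in it are at distance at most
$Cr\Psi(r)^{1/2}$. Since $\Psi(2^{-j}r)\le(1+j)\Psi(r)$, telescoping gives
\eqref{eq:modulus}. Under \eqref{eq:dini}, $\Psi$ is bounded. Applying this on
small balls inside $D$ proves the last assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:flow}}\label{sec:flow}

The statement is local. Fix $U'\Subset U$ containing the supports of all test
functions below. Contract $u_t$ along geodesics to a point, using a
time-independent cutoff equal to $1$ near $\overline{U'}$. We may then regard $u$
as a Lipschitz map on $X\times[0,\infty)$, constant for $x$ outside a compact
set, that coincides with the flow on $U'$. We work on bounded time intervals,
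and replace $Y$ by the closed convex hull of the image, which is separable.

In this section constants may depend on $u$ and on the test functions, but not
on $t$ or on the small parameters $s$ and $h$. For a map $w:X\to Y$ put
\[
 F_w(x,y):=\tfrac12\dist_Y(w(x),w(y))^2 .
\]

\subsection{The two-point calculus}

\begin{lemma}\label{lem:ell}
For almost every $z=(x,t)$ and every $Z\in\R^n\times\R$, the function
\[
 \ell_{z,Z}(q):=-\mathrm d_z\bigl[\tfrac12\dist_Y(u,q)^2\bigr](Z)
\]
is defined on all of $Y$, is linear in $Z$, is $|Z|_g$-Lipschitz, and vanishes at
$u(z)$. Moreover, $\ell_z:=\ell_{z,\partial_t}$ satisfies
\begin{equation}\label{eq:calib}
 \ell_z(u(z'))=g(\partial_t,z'-z)+o(\dist(z,z')).
\end{equation}
\end{lemma}

\begin{proof}
At almost every $z$ the differential exists for a countable dense set of points
$q$. By \eqref{eq:four} and \eqref{eq:md}, it then exists for all $q$ and has the
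stated properties.

An absolutely continuous curve in $Y$ has one-sided derivatives in the tangent
cone almost everywhere, and they satisfy the first variation formula
\cite[Section~2.2]{GN}. This gives $\ell_z(u(x,t+h))=hv^2+o(h)$ for both signs
of $h$. Let $Z=z'-z$, $d=\dist(z,z')$ and $h=\pm Ad$. By \eqref{eq:md} and the
arithmetic-geometric mean inequality,
\[
 |\ell_z(u(z'))-hv^2|\le v\,|Z-h\partial_t|_g+o(d)
 \le|h|v^2\mp g(\partial_t,Z)+\frac{|Z|_g^2}{2Ad}+o(d).
\]
The two signs give the two inequalities in \eqref{eq:calib} as $A\to\infty$.
\end{proof}

For spatial vectors, the first part of the lemma holds equally for any single
Lipschitz map on $X$. Fix $t$ and abbreviate $f_x(y):=\ell_{(x,t)}(u_t(y))$. For
almost every $(x,y)$ define the bilinear form
\[
 \mathsf b(Z,\zeta):=\mathrm d_y\bigl(\ell_{(x,t),Z}\circ u_t\bigr)(\zeta),
 \qquad Z\in\R^n\times\R,\ \zeta\in\R^n .
\]
For a Euclidean target it equals
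$\langle\mathrm d_xu(Z),\mathrm d_yu(\zeta)\rangle$. Let $(\xi_i)$ be the
standard basis of $\R^n$, let $H$ be as in \eqref{eq:H}, and set
\begin{align*}
 \Sigma_u(x,y)&:=e(x)+e(y)-2\textstyle\sum_i\mathsf b(\xi_i,H\xi_i),\\
 \Sigma_\varphi(x,y)&:=|\nabla\varphi(x)|^2+|\nabla\varphi(y)|^2
 -2H\nabla\varphi(x)\cdot\nabla\varphi(y).
\end{align*}

\begin{lemma}\label{lem:CS}
Both quantities are nonnegative, and
\[
 \bigl|\mathrm d_yf_x\bigl(H\nabla\varphi(x)-\nabla\varphi(y)\bigr)
 -\theta_x\bigl(\nabla\varphi(x)-H^{\mathsf T}\nabla\varphi(y)\bigr)\bigr|
 \le v(x)\sqrt{\Sigma_u\Sigma_\varphi}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ell}, $|\mathsf b(Z,\zeta)|\le|Z|_{g_x}|\zeta|_{g_y}$. So the
quadratic form
\[
 J(Z,\zeta):=|Z|_{g_x}^2+|\zeta|_{g_y}^2-2\mathsf b(Z,\zeta)
\]
is nonnegative. The Cauchy--Schwarz inequality for $J$, applied to
$(\partial_t,0)$ and $(\xi,\zeta)$ with $\xi$ spatial, reads
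\[
 |\theta_x(\xi)-\mathrm d_yf_x(\zeta)|\le v(x)\sqrt{J(\xi,\zeta)} .
\]
Take $\xi=\nabla\varphi(x)-H^{\mathsf T}\nabla\varphi(y)$ and
$\zeta=H\nabla\varphi(x)-\nabla\varphi(y)$. With $S=1-HH^{\mathsf T}\ge0$ we have
$\zeta=H\xi-S\nabla\varphi(y)$, so
\[
 \sqrt{J(\xi,\zeta)}\le|\xi|\Bigl(\sum_iJ(\xi_i,H\xi_i)\Bigr)^{1/2}
 +|S^{1/2}\nabla\varphi(y)|\,\bigl(\tr(g_yS)\bigr)^{1/2}.
\]
It remains to observe that
$\Sigma_u=\sum_iJ(\xi_i,H\xi_i)+\tr(g_yS)$ and
$\Sigma_\varphi=|\xi|^2+|S^{1/2}\nabla\varphi(y)|^2$.
\end{proof}

\subsection{Heat kernel approximation of the energy}

For $\varphi\in\Test(X)$ introduce the symmetric kernel
\[
 c_s^\varphi(x,y):=\dv_x(p_s\nabla\varphi)+\dv_y(p_s\nabla\varphi)
\]
and the functionals
\[
 \sA_s^\psi(w):=\frac1s\iint\psi(x)\,p_s\,F_w,\qquad
 \sS_s^\varphi(w):=\frac1{2s}\iint c_s^\varphi\,F_w .
\]
They will approximate $\int\psi e$ and $\int\theta(\nabla\varphi)$. The next
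bound is a kernel version of the commutator estimate of Ambrosio--Trevisan
\cite{AT}.

\begin{lemma}\label{lem:comm}
For $s\le1$ we have $\iint(1+\dist^2/s)\,|c_s^\varphi|\le C$.
\end{lemma}

\begin{proof}
For $0<\tau<s$ let $k=p_\tau(x,\cdot)$, $l=p_{s-\tau}(y,\cdot)$ and
$m(\tau)=\frac12\int\nabla\varphi\cdot(k\nabla l-l\nabla k)$. Then
\[
 c_s^\varphi=m(0+)-m(s-)+\tfrac12\bigl(\Delta\varphi(x)+\Delta\varphi(y)\bigr)p_s .
\]
The defining identity of the Hessian,
\[
 2\int\Hess\varphi(\nabla k,\nabla l)=\int\bigl(\Delta\varphi\,\nabla k\cdot\nabla l
 -\Delta k\,\nabla\varphi\cdot\nabla l-\Delta l\,\nabla\varphi\cdot\nabla k\bigr),
\]
gives
$m'(\tau)=-2\int\Hess\varphi(\nabla k,\nabla l)-\frac12\int\nabla\Delta\varphi\cdot\nabla(kl)$.
Both $|\Hess\varphi|$ and $|\nabla\Delta\varphi|$ are integrable. Integrating
first in $x$ and $y$ and using \eqref{eq:gauss}, we get
$\iint(1+\dist^2/s)|m'(\tau)|\le C(\tau(s-\tau))^{-1/2}$. Now integrate in
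$\tau$.
\end{proof}

For a bounded Borel map $w$, let $T_sw(x)$ be the barycenter of
$w_\#(p_s(x,\cdot)\meas)$, as in \cite{SturmSemi}, and put
\[
 \mathsf n_s(x):=\int p_s(x,y)\,\tfrac12\dist_Y(T_sw(x),w(y))^2\di\meas(y).
\]
For $u=u_t$ also put $\beta_s(x):=-\int\nabla_xp_s\cdot\nabla_xF_u\di\meas(y)$.
By \eqref{eq:H} and Lemma~\ref{lem:CS},
\begin{equation}\label{eq:mus}
 \mu_s:=\frac1{2s}\int p_s\,\Sigma_u\di\meas(y)
 =\frac{e+P_se-2\exp(-\kappa s)\beta_s}{2s}\ge0 .
\end{equation}
Integration by parts in $x$ and the symmetry of $F_u$ give, for
$\psi\in\Test(X)$,
\begin{equation}\label{eq:beta}
 \int\psi\beta_s=\iint\psi(x)\,F_u\,\partial_sp_s+s\,\sS_s^\psi(u)-s\,\sA_s^{\Delta\psi}(u).
\end{equation}

\begin{lemma}\label{lem:approx}
Let $0\le\psi\in\Test(X)$. For every bounded Borel map $w$, the map $T_sw$ is
Lipschitz and
\begin{equation}\label{eq:lower}
 s\,\sA_s^\psi(w)\ge\int_0^s\!\!\int\bigl(\psi\,e[T_\tau w]+\mathsf n_\tau\Delta\psi\bigr)\di\tau
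 +\frac12\int\psi\,\dist_Y(w,T_sw)^2 .
\end{equation}
If $u:X\to Y$ is Lipschitz and constant outside a compact set, then
\begin{equation}\label{eq:upper}
 \sA_s^\psi(u)\le\int\psi e+Cs,\qquad\int\psi\,\dist_Y(u,T_su)^2=o(s),
\end{equation}
and $\sA_s^\rho(u)\to\int\rho e$ as $s\downarrow0$, for every $\rho\in L^1$.
\end{lemma}

\begin{proof}
Write $T=T_sw$ and $G(x,y)=\frac12\dist_Y(T(x),w(y))^2$. Adding \eqref{eq:var} at
$x$ and at $x'$ gives
\[
 \dist_Y(T(x),T(x'))^2\le-\int\bigl(p_s(x',y)-p_s(x,y)\bigr)\bigl(G(x',y)-G(x,y)\bigr)\di\meas(y).
\]
Thus $T$ is Lipschitz, and in the same way it is locally Lipschitz in $s>0$.
Letting $x'\to x$ along the coordinate directions yields
$e[T]\le-\int\nabla_xp_s\cdot\nabla_xG\di\meas(y)$ almost everywhere. Minimality
of the barycenter gives
$\int p_s\nabla_xG\di\meas(y)=0$ and $\int p_s\partial_sG\di\meas(y)=0$. After an
integration by parts,
\[
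 \int\psi\,e[T]\le\iint G\,\bigl(\psi\,\partial_sp_s+\nabla\psi\cdot\nabla_xp_s\bigr)
 =\frac{\mathrm d}{\mathrm ds}\int\psi\,\mathsf n_s-\int\mathsf n_s\Delta\psi .
\]
Integrate in $s$ and use \eqref{eq:var} with $q=w(x)$ to get \eqref{eq:lower}.

For Lipschitz $u$, the quantities $\sS_s^\psi(u)$ and $\sA_s^{\Delta\psi}(u)$ are
bounded, by Lemma~\ref{lem:comm} and \eqref{eq:gauss}. So \eqref{eq:mus} and
\eqref{eq:beta} give
$\frac{\mathrm d}{\mathrm ds}(s\sA_s^\psi(u))\le\int\psi e+Cs$, which is the first
part of \eqref{eq:upper}. Moreover $\mathsf n_\tau\le C\tau$ and $T_\tau u\to u$
uniformly. Lower semicontinuity and \eqref{eq:lower} now give the second part,
together with $\sA_s^\psi(u)\to\int\psi e$. The case $\rho\in L^1$ follows by
density.
\end{proof}

\subsection{Inner variations}

The map $u\circ\Phi_h$ need not be a Sobolev map. We therefore smooth it with
$T_s$, choosing $h$ much smaller than $\sqrt s$ but much larger than the error
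caused by smoothing.

\begin{lemma}\label{lem:inner}
Let $\varphi\in\Test(U')$. As $s\downarrow0$,
\begin{gather}
 \sS_s^\varphi(u_t)\to\int\theta_t(\nabla\varphi)\qquad\text{for a.e. }t>0,
 \label{eq:St}\\
 \limsup\Bigl|\sS_s^\varphi(u_0)+\int W(u_0)\Delta\varphi\Bigr|
 \le\eta\int|\nabla\varphi|\sqrt{e_0}.\label{eq:S0}
\end{gather}
\end{lemma}

\begin{proof}
Fix $t\ge0$ and write $u=u_t$. Take $\chi\in\Test(U')$ with $0\le\chi\le1$ and
$\chi=1$ near $\supp\varphi$. By \eqref{eq:upper} we can choose $h=h(s)$, of
either sign, with
\[
 h=o(\sqrt s),\qquad
 s+\sup_{\tau\le s}\|\dist_Y(u,T_\tau u)\|_{L^2(\supp\chi)}=o(h).
\]
Put $w=u\circ\Phi_h$ and $w_\tau=[u,T_\tau w]_\chi$ for $\tau\le s$. These
Lipschitz maps $w_\tau$ equal $u$ outside $\supp\chi$. We claim that
\begin{equation}\label{eq:competitor}
 \sup_{\tau\le s}\int\dist_Y(w_\tau,w)=o(h),\qquad
 \frac1s\int_0^sE(w_\tau)\di\tau\le E(u)-h\,\sS_s^\varphi(u)+o(h).
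\end{equation}

\noindent\textbf{The distance bound.}
Let $f=\ell\circ u$, where $\ell$ is $1$-Lipschitz on $Y$. For $b$ between $0$ and
$h$ put $x_b=\Phi_{h-b}(x)$. The transport equation gives
\[
 \frac{\mathrm d}{\mathrm db}P_\tau(f\circ\Phi_b)(x_b)
 =-\int f(\Phi_b(y))\bigl(c_\tau^\varphi-\Delta\varphi(x_b)p_\tau\bigr)(x_b,y)\di\meas(y).
\]
The kernel has integral zero in $y$, so we may subtract $f(x_b)$ from
$f(\Phi_b(y))$. Uniformly in $\ell$, the right side is then bounded by
\[
 C\int\bigl(\dist(x_b,y)+|h|\bigr)\bigl(|c_\tau^\varphi|+|\Delta\varphi(x_b)|p_\tau\bigr)(x_b,y)\di\meas(y).
\]
By Lemma~\ref{lem:comm}, the integral of this in $x$ is at most $C\sqrt s$.
Kantorovich duality and the contraction property of barycenters yield
\[
 \int\dist_Y\bigl(T_\tau w,(T_\tau u)\circ\Phi_h\bigr)\le C|h|\sqrt s .
\]
By the choice of $h$, it follows that
$\int_{\supp\chi}\dist_Y(T_\tau w,w)=o(h)$. Since $w=u$ where $\chi<1$, this
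proves the first part of \eqref{eq:competitor}.

\medskip\noindent\textbf{The energy bound.}
Up to an exponentially small error we may drop the weight $\chi$ from
$\sA_s^\chi(w)-\sA_s^\chi(u)$. The transport equation on $X\times X$ then gives
\[
 \sA_s^\chi(w)-\sA_s^\chi(u)=-\frac1s\int_0^h\!\!\iint c_s^\varphi\,F_{u\circ\Phi_b}\di b+o(h)
 =-2h\,\sS_s^\varphi(u)+o(h).
\]
In the last step we used $|F_{u\circ\Phi_b}-F_u|\le C|h|(\dist+|h|)$ and
Lemma~\ref{lem:comm}; the error is $O(h^2/\sqrt s)$. For the map $w$ we have
$\mathsf n_\tau\le C(\tau+h^2)\le Cs$. Hence \eqref{eq:lower} and
\eqref{eq:upper} imply
\[
 \frac1s\int_0^s\!\!\int\chi\,e[T_\tau w]\di\tau\le\int\chi e-2h\,\sS_s^\varphi(u)+o(h).
\]
Convexity of the distance gives
\[
 \sqrt{e[w_\tau]}\le\bigl((1-\chi)e+\chi\,e[T_\tau w]\bigr)^{1/2}
 +|\nabla\chi|\,\dist_Y(u,T_\tau w).
\]
On $\supp|\nabla\chi|$ the maps $T_\tau w$ and $T_\tau u$ are exponentially
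close, so the last term is $o(h)$ in $L^2$. This proves \eqref{eq:competitor}.

\medskip\noindent\textbf{Conclusion.}
For almost every $t$, \eqref{eq:EVI}, \eqref{eq:competitor} and \eqref{eq:calib}
give
\[
 E(w_\tau)-E(u)\ge-\int\ell_{(x,t)}\bigl(u(\Phi_h(x))\bigr)+o(h)
 =-h\int\theta(\nabla\varphi)+o(h).
\]
Here we used that $(\Phi_h(x)-x)/h\to\nabla\varphi(x)$ in measure. At $t=0$,
$\eta$-minimality and the Lipschitz continuity of $W$ give instead
\[
 E(w_\tau)-E(u)\ge h\int W(u)\Delta\varphi-\eta|h|\int|\nabla\varphi|\sqrt{e_0}+o(h).
\]
Compare with \eqref{eq:competitor} for both signs of $h$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flow}}

\begin{proof}
\emph{Proof of \textup{(i)}.}
Suppose first that $\psi$ vanishes near $t=0$. The map $u(x,t+h\psi(x,t))$ has
spatial energy density $e+2h\theta(\nabla\psi)+O(h^2)$, with $e$ and $\theta$
evaluated at $(x,t+h\psi)$. Insert it in \eqref{eq:EVI}, integrate in $t$, and
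use \eqref{eq:calib}:
\[
 h\int\!\!\int\Bigl(-\tfrac12e\,\partial_t\psi+\theta(\nabla\psi)\Bigr)\di t
 \ge-h\int\!\!\int v^2\psi\di t+o(h).
\]
Both signs of $h$ are allowed, so \eqref{eq:energy} holds. Continuity of
$E(u_t)$ and lower semicontinuity on open sets make $t\mapsto e_t\meas$ weakly
continuous on $[0,\infty)$. This gives the general case. In particular, for
$\rho\in W^{1,2}$ with compact support in $U'$,
\begin{equation}\label{eq:energy2}
 \frac12\int\rho\,(e_{t_2}-e_{t_1})=-\int_{t_1}^{t_2}\!\!\int\bigl(\theta(\nabla\rho)+\rho v^2\bigr)\di t .
\end{equation}

\smallskip\noindent\emph{Two auxiliary limits.}
For such $\rho$ set
\[
 \sK_s^\rho:=\frac1s\iint\rho(x)\,p_s\,f_x(y),\qquad
 \sD_s^\rho:=\frac1s\iint\bigl(\rho(y)-\rho(x)\bigr)p_s\,f_x(y).
\]
We claim that
\begin{equation}\label{eq:limits}
 \sD_s^\rho\to2\int\theta(\nabla\rho)\ \text{ boundedly for a.e. }t,\qquad
 \int_{t_1}^{t_2}\sK_s^\rho\di t\to\int_{t_1}^{t_2}\!\!\int\rho v^2\di t .
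\end{equation}
We have $|f_x(y)|\le C\dist(x,y)$, and $f_x=0$ for $x$ outside a compact set. So
$|\sD_s^\rho|\le C\|\nabla\rho\|_{L^2}$, and we may assume that $\rho$ is
Lipschitz. By \eqref{eq:calib} and dominated convergence, on each chart we may
replace $f_x(y)$ by $\theta_x(y-x)$. This is a linear combination of the
increments $\mathbf x_i(y)-\mathbf x_i(x)$, whose coefficients depend on $x$ and
are bounded after subdividing the chart. The first limit now follows by
polarization from the scalar case of Lemma~\ref{lem:approx}.

By \eqref{eq:four}, for almost every $(x,y,t)$,
\begin{equation}\label{eq:dF}
 \partial_tF_{u_t}(x,y)=-f_x(y)-f_y(x).
\end{equation}
Thus $\partial_t\sA_s^\rho(u_t)=-2\sK_s^\rho-\sD_s^\rho$. The second limit
follows from the first, Lemma~\ref{lem:approx} and \eqref{eq:energy2}.

\smallskip\noindent\emph{Proof of \textup{(ii)}.}
Let $0\le\psi\in\Test(U')$. Test \eqref{eq:fixed}, with $q=u_t(x)$, against
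$p_s(x,\cdot)$ times a cutoff equal to $1$ near $\supp\psi$. The cutoff causes an
exponentially small error, so
\[
 \iint\psi(x)F_u\,\partial_sp_s\ge\iint\psi(x)\,p_s\bigl(e(y)-f_y(x)\bigr)-o(s)
 =\int\psi P_se-s\bigl(\sK_s^\psi+\sD_s^\psi\bigr)-o(s).
\]
Insert this in \eqref{eq:beta} and then in \eqref{eq:mus}:
\[
 0\le\int\psi\mu_s\le\int e\,\frac{\psi-P_s\psi}{2s}+\sA_s^{\Delta\psi}
 +\sK_s^\psi+\sD_s^\psi-\sS_s^\psi+\kappa\int\psi e+o(1).
\]
Integrate in $t$ and use Lemma~\ref{lem:approx}, \eqref{eq:St} and
\eqref{eq:limits}. We obtain
\begin{equation}\label{eq:mulimit}
 0\le\limsup_{s\downarrow0}\int_{t_1}^{t_2}\!\!\int\psi\mu_s\di t
 \le\int_{t_1}^{t_2}\Bigl(\nu_t(\psi)+\int\psi(v^2+\kappa e)\Bigr)\di t .
\end{equation}
The right side is a positive functional of $\psi$, and it is additive and
continuous in the time interval. It therefore defines the measure $\mu$.
Moreover, every weak limit of the measures $\mu_s\di\meas\di t$ on
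$U'\times[0,\infty)$ is at most $\mu$.

\smallskip\noindent\emph{Proof of \textup{(iii)}.}
Let $\rho=\Delta\varphi$ and
$\sigma_s:=\frac1{2s}\int p_s\Sigma_\varphi\di\meas(y)\ge0$. By \eqref{eq:H},
\begin{equation}\label{eq:hodge}
 \frac1s\int p_s\bigl(\nabla\varphi(x)-H^{\mathsf T}\nabla\varphi(y)\bigr)\di\meas(y)
 =\frac{\nabla\varphi-\exp(-\kappa s)\nabla P_s\varphi}s
 \longrightarrow\kappa\nabla\varphi-\nabla\rho
\end{equation}
in $L^2$. Pairing with $\nabla\varphi$ shows that
$\int\sigma_s\to\int(\rho^2+\kappa|\nabla\varphi|^2)$. Away from $\supp\varphi$,
$\sigma_s$ is exponentially small.

By \eqref{eq:dF}, $\partial_t\sS_s^\varphi(u_t)=-s^{-1}\iint f_x(y)\,c_s^\varphi$.
For fixed $x$, \eqref{eq:H} gives
\[
 \int f_x\,c_s^\varphi\di\meas(y)=\rho(x)P_sf_x(x)
 +\int p_s\,\mathrm d_yf_x\bigl(\exp(\kappa s)H\nabla\varphi(x)-\nabla\varphi(y)\bigr)\di\meas(y).
\]
Apply Lemma~\ref{lem:CS} and \eqref{eq:hodge}. The two terms containing $\kappa$
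are estimated with $|\mathrm d_yf_x|\le v(x)\sqrt{e(y)}$ and
$|\theta|\le v\sqrt e$. The result is
\begin{equation}\label{eq:dS}
 \Bigl|\partial_t\sS_s^\varphi(u_t)+\sK_s^\rho-\int\theta(\nabla\rho)\Bigr|
 \le2\int v\sqrt{\mu_s\sigma_s}+2\kappa\int|\nabla\varphi|v\sqrt e+o(1),
\end{equation}
where the term $o(1)$ is bounded uniformly in $t$.

By \eqref{eq:mulimit} there is a sequence $s\downarrow0$ along which
$\sS_s^\varphi(u_0)$ converges and
\[
 \sigma_s\meas\rightharpoonup\sigma,\qquad
 v\sqrt{\mu_s\sigma_s}\di\meas\di t\rightharpoonup\varpi .
\]
Define $\nu_*:=\lim\sS_s^\varphi(u_0)+\frac12\int\rho e_0$. Then
\eqref{eq:initial} is \eqref{eq:S0}. Integrate \eqref{eq:dS} over $(0,T)$, pass to
the limit with \eqref{eq:St} and \eqref{eq:limits}, and add \eqref{eq:energy2}.
The terms $\theta(\nabla\rho)$ cancel, leaving
\[
 \Bigl|\nu_T(\varphi)-\nu_*+2\int_0^T\!\!\int\rho v^2\di t\Bigr|
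 \le2\varpi(X\times[0,T])+2\kappa\int_0^T\!\!\int|\nabla\varphi|v\sqrt e\di t .
\]
This implies \eqref{eq:conserve}. Finally, let $k\ge0$ be continuous with compact
support in $U'\times[0,\infty)$, and let $\tilde v\ge\bar v$ be continuous. The
Cauchy--Schwarz inequality passes to the limit and gives
\[
 \Bigl(\int k\di\varpi\Bigr)^2\le\int k\di\mu\int k\,\tilde v^2\di\sigma\di t .
\]
Let $\tilde v$ decrease to $\bar v$ and let $k$ approximate $\mathbf1_A$. This
proves \eqref{eq:CS}.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}

We construct a radial map whose Laplacian is normal to its image, and take for
$W$ a function of the distance to that image. Constants in this section are
absolute.

\begin{proof}
\textbf{Construction.}
Let $r=|x|$ and $t=\log(1/r)$, and let primes denote derivatives in $t$. For a
small $\eps>0$ put
\[
 g(t)=\eps\,\omega(r^2),\qquad L(t)=\Bigl(1+\int_0^tg(\tau)\di\tau\Bigr)^{1/2}.
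\]
Concavity of $\omega$ gives $-2g\le g'\le0$. Hence $L'=g/(2L)$ and
$-2g/L\le L''\le0$. It follows that both
\[
 b:=(3L'-L'')(L-L')\qquad\text{and}\qquad
 \alpha(t)^2:=2\int_t^\infty\exp(-4(\tau-t))\,b(\tau)\di\tau
\]
are comparable to $g$. Taking $\alpha>0$, we have $\alpha(2\alpha-\alpha')=b$,
and so $|\alpha'|\le C\sqrt g$. Define
\[
 u(x)=\Bigl(L(t)\,x,\ \int_0^r\alpha(\log(1/s))\di s\Bigr)\in\R^3\times\R .
\]
Then $u\in W^{1,2}(B_1)$ is continuous, $u(0)=0$, and
\[
 |u(x)|^2\ge r^2L^2=r^2\Bigl(1+\frac\eps2\int_{r^2}^1\omega(s)\frac{\mathrm ds}s\Bigr),
\]
which is the required lower bound. A computation gives
\[
 \partial_ru=\Bigl((L-L')\frac xr,\ \alpha\Bigr),\qquad
 \Delta u=\frac1r\Bigl((L''-3L')\frac xr,\ 2\alpha-\alpha'\Bigr).
\]
Thus $|\Delta u|\le C\sqrt g/r$, and $\Delta u$ is orthogonal to
$\Sigma:=u(\overline{B_1})$ at $u(x)$.

The set $\Sigma$ is the graph over the closed unit ball of a radial function
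$f$, whose slope at radius $rL$ is $\alpha/(L-L')$. Differentiating once more
gives $|D^2f(y)|\le C/|y|$. Therefore
\begin{equation}\label{eq:normal}
 |(q-u(x))\cdot\Delta u(x)|\le C\sqrt g\,\frac{|q-u(x)|^2}{r^2}\qquad(q\in\Sigma).
\end{equation}
Indeed, this follows from Taylor's formula if $|q-u(x)|\le r/2$, and it is
trivial otherwise.

\medskip\noindent\textbf{Minimality.}
Let $W=\omega(\operatorname{dist}(\cdot,\Sigma))$. It is lower semicontinuous,
and it has modulus $\omega$ because $\omega$ is subadditive. Take
$w\in W_0^{1,2}(B_1,\R^4)$ and put $d=\operatorname{dist}(u+w,\Sigma)\le|w|$.
Applying \eqref{eq:normal} to a point of $\Sigma$ nearest to $u+w$, we get
\[
 w\cdot\Delta u\le C\sqrt g\,\frac dr+C\sqrt\eps\,\frac{|w|^2}{r^2}.
\]
Let $d_0=\eps^{-1/4}r\sqrt g$. Since $\omega(r^2)\ge r^2$, we have
$d_0\ge\eps^{1/4}r^2$, and hence $\omega(d_0)\ge\eps^{1/4}\omega(r^2)$.
If $d\ge d_0$, then $\sqrt g\,d/r\le\eps^{1/4}|w|^2/r^2$. If $d<d_0$, concavity
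gives
\[
 \omega(d)\ge\frac d{d_0}\,\omega(d_0)\ge\eps^{-1/2}\sqrt g\,\frac dr .
\]
In both cases $w\cdot\Delta u\le\omega(d)+C\eps^{1/4}|w|^2/r^2$, provided $\eps$
is small. As $W(u)=0$,
\[
 I(u+w)-I(u)=\int_{B_1}\Bigl(\tfrac12|\nabla w|^2-w\cdot\Delta u+\omega(d)\Bigr)\di x
 \ge\int_{B_1}\Bigl(\tfrac12|\nabla w|^2-C\eps^{1/4}\frac{|w|^2}{r^2}\Bigr)\di x .
\]
By Hardy's inequality in $\R^3$, the right side is nonnegative when $\eps$ is a
sufficiently small absolute constant.
\end{proof}

\end{document}
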